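\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\Z{\mathbb Z}
\def\Gm{\mathbb G_m}
\def\Hom{\mathrm{Hom}}
\def\RHom{\mathrm{RHom}}
\def\Ext{\mathrm{Ext}}
\def\Tot{\mathrm{Tot}}
\def\depth{\mathrm{depth}}
\def\rev{\mathrm{rev}}
\def\Lotimes{\otimes^{\mathrm L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The Tachikawa conjecture and formal Koszul complexes]
{The Tachikawa conjecture for local rings with formal Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

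\begin{abstract}
Let $R$ be a Cohen--Macaulay local ring of embedding dimension $e$ whose Koszul complex is formal. We show that every semidualizing $R$-module gives rise to a formal DG module over the Koszul homology algebra. It follows that if $C$ and $C'$ are semidualizing and $\Ext^i_R(C,C')$ vanishes on a single interval $1\le p\le i\le 2p+4e$, then the number of generators of $C$ divides that of $C'$. In particular $R$ is Gorenstein as soon as $\Ext_R^i(\omega,R)=0$ for all large $i$. This proves the commutative Tachikawa conjecture, and its asymptotic form, for these rings in every characteristic, with no grading on $R$ and no generic hypothesis.
\end{abstract}

\vspace{12pt}
{\bf Contents}
\begin{enumerate}
\item[$1$] Introduction
\item[$2$] Preliminaries on Koszul complexes
\item[$3$] Weights on rigid DG modules
\item[$4$] Formality of semidualizing DG modules
\item[$5$] Euler series
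\item[$6$] The main theorem and its proof
\item[$7$] Applications
\end{enumerate}
\vspace{12pt}

\section{Introduction}

This paper concerns the question whether the vanishing of $\Ext^i_R(M,R)$ forces a module $M$ to have finite G-dimension. A central case is that of the canonical module $\omega$ of a Cohen--Macaulay local ring $R$. The commutative Tachikawa conjecture of Avramov, Buchweitz and \c{S}ega \cite{ABS} predicts that $R$ is Gorenstein if $\Ext_R^i(\omega,R)=0$ for all $i>0$. Its asymptotic form assumes the vanishing only for $i\gg0$.

Yoshino \cite{Y} proposed a route to both statements for generically Gorenstein rings. His main theorem asserts that over such a ring the dual of an acyclic complex of finitely generated projective modules is acyclic. This would give
\begin{equation}\label{formula}
\mathrm{G\text{-}dim}_R M=\sup\{\,n\mid \Ext^n_R(M,R)\neq0\,\}
\end{equation}
for every nonzero finitely generated module $M$. However, that assertion has counterexamples; see \cite{KLOT}, the discussion in \cite[Section 2]{L}, and \cite{SG} for complete local rings of dimension one. Nor can one expect a proof that works for arbitrary algebras, since both conjectures of Tachikawa fail for noncommutative Artin algebras by \cite{O} and \cite{EM}.

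We replace the condition at the generic points of $R$ by a condition on its Koszul complex, and prove (\ref{formula}) for all semidualizing modules. We write $\mu(M)$ for the minimal number of generators of $M$.

\begin{theorem}[See Theorem \ref{main}]\label{intro main}
Let $R$ be a Cohen--Macaulay local ring of embedding dimension $e$ whose Koszul complex is formal, and let $C$ and $C'$ be semidualizing $R$-modules. Suppose that there is an integer $p\geq1$ such that
$$
\Ext^i_R(C,C')=0\quad\text{for}\quad p\le i\le 2p+4e .
$$
Then $\mu(C)$ divides $\mu(C')$. In particular, if $C'=R$ then $C\cong R$.
\end{theorem}

Here a finitely generated module $C$ is called semidualizing if the homothety map $R\to\RHom_R(C,C)$ is a quasi-isomorphism. The modules $R$ and $\omega$ are examples. The Koszul complex is called formal if it is quasi-isomorphic, as a DG ring, to its homology algebra $H$; see Definition \ref{def formal} and Example \ref{ex formal}.

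The point of the proof is that the homological degree of $H$ can serve as an internal grading, although $R$ itself has none. In \S2 we transfer semidualizing modules to DG modules over $H$. In \S3 we show that a rigid DG module over $H$ acquires a second grading, which we call the weight. For a semidualizing DG module the weight agrees with the degree, so the module is formal (Theorem \ref{formal module}). Euler characteristics can then be computed one weight at a time, which is done in \S5. The top coefficient of the Hilbert series of $H$ is the type of $R$, and the theorem follows in \S6 by comparing leading coefficients.

Several of these ideas have precedents. The replacement of a local ring by its Koszul complex is a standard method \cite{Av}. It was applied to the vanishing of Tor by Avramov, Iyengar, Nasseh and Sather-Wagstaff \cite{AINS}. Nasseh and Sather-Wagstaff \cite{NS} applied it, together with algebraic groups acting on DG module structures, to semidualizing modules. Proposition \ref{weights} is a DG version of the principle that rigid modules over graded rings are gradable, for which see Keller, Murfet and Van den Bergh \cite{KMV}. Lemma \ref{euler} is the formula of Avramov, Buchweitz and Sally \cite{ABSa}, and Hilbert series are used in \cite{ABS} to treat graded rings. Nonvanishing results for the extensions of a dualizing complex by its ring also appear in the recent preprint \cite{TP}, in connection with Tor-persistence; we do not use them.

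\vspace{12pt}

The following corollaries are proved in the last section. In Corollaries \ref{c1}--\ref{c4}, $R$ is a Cohen--Macaulay local ring of embedding dimension $e$ with formal Koszul complex.

\begin{corollary}\label{c1}
Assume that $R$ has a canonical module $\omega$. Then the following conditions are equivalent:
\begin{enumerate}
\item $R$ is Gorenstein.
\item $\Ext^i_R(\omega,R)=0$ for $1\le i\le 4e+2$.
\item $\Ext^i_R(\omega,R)=0$ for all $i\gg0$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{c2}
The equality {\rm(\ref{formula})} holds for every semidualizing $R$-module.
\end{corollary}

\begin{corollary}\label{c3}
If $R$ is Artinian and $C\not\cong R$ is semidualizing, then
$$
\limsup_{i\to\infty}\ \bigl(\mathrm{length}\,\Ext^i_R(C,R)\bigr)^{1/i}\ \geq\ \mu(C)^{1/(2e)}>1 .
$$
\end{corollary}

\begin{corollary}\label{c4}
Let $h(t)\in\Z[t]$ be the Hilbert series of the Koszul homology of $R$.
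\begin{enumerate}
\item The Koszul homology of any semidualizing module has total dimension $h(1)$.
\item Suppose that at most one irreducible factor of $h$, counted with multiplicity, is not self-reciprocal. Then every semidualizing module is isomorphic to $R$ or is a canonical module.
\end{enumerate}
\end{corollary}

The next corollary extends the generically Gorenstein case of the conjecture, which is proved in \cite{ABS} and is also stated as a corollary in \cite{Y}.

\begin{corollary}\label{c5}
Let $R$ be a Cohen--Macaulay local ring with canonical module $\omega$. Assume that for each minimal prime $\p$ the ring $R_\p$ is Gorenstein or has formal Koszul complex. If $\Ext^i_R(\omega,R)=0$ for all $i>0$, then $R$ is Gorenstein.
\end{corollary}

These results fall short of the full conjecture. Formality is a genuine restriction, and we do not know how to remove it. We also do not treat the asymptotic question for rings that are not Cohen--Macaulay. Remark \ref{limits} indicates where each hypothesis enters.

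\vspace{6pt}
\section{Preliminaries on Koszul complexes}

In this section $(R,\m,k)$ is a Cohen--Macaulay local ring of dimension $d$ and embedding dimension $e$, and $c=e-d$. We denote by $K$ the Koszul complex on a minimal generating set of $\m$. Complexes are graded homologically, and DG rings are non-negatively graded and graded-commutative.

For a nonzero maximal Cohen--Macaulay module $M$, let $r(M)=\dim_k\Ext^d_R(k,M)$ be its type, and put
$$
b_M(t)=\sum_i \dim_k H_i(K\otimes_RM)\,t^i,\qquad h(t)=b_R(t).
$$
By \cite[Theorem 1.6.16]{BH} we have $H_i(K\otimes_RM)=0$ for $i>c$, and $H_c(K\otimes_RM)\cong\Ext^d_R(k,M)$. Hence
\begin{equation}\label{ends}
b_M(t)=\mu(M)+\cdots+r(M)\,t^c .
\end{equation}

A semidualizing module $C$ is faithful, and there is an isomorphism
$$
\RHom_R(k,R)\cong\RHom_k\bigl(k\Lotimes_RC,\ \RHom_R(k,C)\bigr).
$$
Comparing the first nonzero cohomology on the two sides, we see that $C$ is maximal Cohen--Macaulay and that
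\begin{equation}\label{type}
\mu(C)\,r(C)=r(R).
\end{equation}

\begin{definition}\label{def formal}
The Koszul complex $K$ is {\bf formal} if there is a finite chain of quasi-isomorphisms of DG rings, pointing in either direction, that connects $K$ with the algebra $H(K)$ equipped with the zero differential.
\end{definition}

\begin{example}\label{ex formal}
Write $\widehat R=Q/I$, where $(Q,\mathfrak n)$ is a regular local ring and $I\subseteq\mathfrak n^2$. Suppose that the minimal free resolution $F$ of $\widehat R$ over $Q$ has a DG algebra structure. If $K^Q$ is the Koszul complex of $Q$, then the quasi-isomorphisms
$$
K\longrightarrow K^Q\otimes_Q\widehat R\longleftarrow K^Q\otimes_QF\longrightarrow k\otimes_QF
$$
show that $K$ is formal. This applies for instance when $c\le3$; see \cite[\S2.1]{Av}. Further classes of rings with formal Koszul complex, including Golod rings, are studied in \cite{BCLP}. For Golod rings and for rings of small codepth the Tachikawa conjecture was known before; see \cite{ABS} and \cite{AINS}. Definition \ref{def formal} puts no condition on the algebra $H(K)$ or on $c$.
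\end{example}

Let $\bar k$ be an algebraic closure of $k$ and set $H=H(K)\otimes_k\bar k$. This is a finite dimensional graded algebra with $H_0=\bar k$ and Hilbert series $h(t)$.

\begin{definition}
A DG $H$-module $X$ of finite dimension over $\bar k$ is {\bf semidualizing} if the homothety map $H\to H_*(\RHom_H(X,X))$ is bijective.
\end{definition}

We shall use the following standard facts for a finite dimensional graded algebra $H$ whose degree zero part is a field. A DG module with finite dimensional homology has a semifree resolution $F=H\otimes V$ in which $V$ is bounded below and finite dimensional in each degree. If $a$ is at least the top degree of the homology, then
\begin{equation}\label{truncation}
\tau_aF=F/(F_{>a}+\partial F_{a+1})
\end{equation}
is a finite dimensional DG module, and $F\to\tau_aF$ is a quasi-isomorphism.

\begin{proposition}\label{transfer}
Assume that $K$ is formal. To each semidualizing $R$-module $C$ one can attach a semidualizing DG $H$-module $X_C$ in such a way that, for all $C$, $C'$ and $n$,
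\begin{enumerate}
\item $\dim_{\bar k}H_n(X_C)=\dim_kH_n(K\otimes_RC)$,
\item $\dim_{\bar k}H_n(\RHom_H(X_C,X_{C'}))=\dim_kH_n(K\otimes_R\RHom_R(C,C'))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $K$ is a bounded complex of finite free $R$-modules, we have
$$
\RHom_K(K\otimes_RC,K\otimes_RC')\cong\RHom_R(C,K\otimes_RC')\cong K\otimes_R\RHom_R(C,C').
$$
For $C=C'$ this shows that the homothety map of the DG $K$-module $K\otimes_RC$ is a quasi-isomorphism.

Restriction along a quasi-isomorphism of DG rings is an equivalence of derived categories \cite{Ke}. It preserves homology, and the induced isomorphisms on graded morphism groups are linear over the homology ring, so they respect homotheties. Applying this along the chain in Definition \ref{def formal}, we obtain DG $H(K)$-modules with the required properties over $k$. By (\ref{truncation}) we may take them to be finite dimensional.

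Finally we extend scalars to $\bar k$. If $F$ is a resolution as above and $X'$ is finite dimensional, then $\Hom_{H(K)}(F,X')$ is finite dimensional in each degree, and its formation commutes with this extension.
\end{proof}

\begin{lemma}\label{window}
If $\Ext^i_R(C,C')=0$ for $n\le i\le n+e$, then
$$
H_{-n}(K\otimes_R\RHom_R(C,C'))=0 .
$$
If $R$ is Artinian, then this homology module always has length at most $\sum_{j=0}^e\binom ej\,\mathrm{length}\,\Ext_R^{n+j}(C,C')$.
\end{lemma}

\begin{proof}
Filter $K$ by the subcomplexes $K_{\le j}$. The $j$th quotient contributes $\binom ej$ copies of $\Ext^{n+j}_R(C,C')$ in degree $-n$.
\end{proof}

\vspace{6pt}
\section{Weights on rigid DG modules}

In \S\S3--5 the letter $k$ denotes an algebraically closed field. We fix a finite dimensional graded-commutative $k$-algebra $H=\bigoplus_{i=0}^cH_i$ with $H_0=k$ and Hilbert series $h(t)$, and regard it as a DG algebra with zero differential.

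\begin{definition}
A {\bf weight grading} on a DG $H$-module $X$ is a decomposition $X=\bigoplus_{w\in\Z}X(w)$ into subcomplexes of vector spaces such that $H_i\cdot X(w)\subseteq X(w+i)$ for all $i$ and $w$.
\end{definition}

\begin{proposition}\label{weights}
Let $X$ be a finite dimensional DG $H$-module with $H_{-1}(\RHom_H(X,X))=0$. Then $X$ is quasi-isomorphic to a finite dimensional DG module that admits a weight grading.
\end{proposition}

\begin{proof}
Take a semifree resolution $F=H\otimes_kV$ as in \S2 and replace $X$ by $\tau_aF$ for a large $a$. For a commutative $k$-algebra $A$ and $\lambda\in A^\times$, let $\sigma_\lambda$ be the automorphism of $H\otimes_kA$ that multiplies $H_i\otimes_kA$ by $\lambda^i$.

Let $G(A)$ be the group of pairs $(\lambda,\varphi)$, where $\lambda\in A^\times$ and $\varphi$ is an $A$-linear automorphism of the complex $X\otimes_kA$ satisfying
$$
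\varphi(yx)=\sigma_\lambda(y)\varphi(x)\qquad(y\in H,\ x\in X).
$$
Then $G$ is a closed subgroup scheme of $\Gm\times\mathrm{GL}(X)$. Let $\pi:G\to\Gm$ be the first projection.

\medskip
\noindent(1st step): For $A=k[[u]]$, the group $G(A)$ has an element with $\lambda=1+u$.

\medskip
Let $s=\sigma_{1+u}\otimes1$ act on $F\otimes_kA=(H\otimes_kA)\otimes_kV$, and put $\partial'=s\partial s^{-1}$. This is a second differential making $F\otimes_kA$ a DG module over $H\otimes_kA$, and $\partial'\equiv\partial$ modulo $u$.

Suppose that a differential $\partial''$ of this kind satisfies $\partial''\equiv\partial+u^n\delta$ modulo $u^{n+1}$, where $n\geq1$. Then $\delta$ lies in $\Hom_H(F,F)_{-1}$, and $(\partial'')^2=0$ gives $\partial\delta+\delta\partial=0$. By the hypothesis we can write $\delta=\partial f-f\partial$ with $f\in\Hom_H(F,F)_0$. Therefore
$$
(1+u^nf)\,\partial''\,(1+u^nf)^{-1}\equiv\partial\pmod{u^{n+1}} .
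$$
We apply this repeatedly, starting from $\partial'$. Each $F_j\otimes_kA$ is a finite free $A$-module, so the product of the conjugating maps converges in each degree. Its limit is an $(H\otimes_kA)$-linear automorphism $g$ of degree zero with $g\partial'g^{-1}=\partial$.

Now $\varphi=gs$ commutes with $\partial$ and is $\sigma_{1+u}$-semilinear. Being an automorphism of complexes, it descends to $\tau_aF\otimes_kA$. This proves the first step.

\medskip
\noindent(2nd step): There are a homomorphism $\gamma:\Gm\to G$ and an integer $N>0$ with $\pi\gamma(t)=t^N$.

\medskip
Since $k$ is algebraically closed, $G_{\mathrm{red}}$ is a linear algebraic group. The point found above is defined over a reduced ring, so it belongs to $G_{\mathrm{red}}$. Its image $1+u$ is not a root of unity. Hence the closed subgroup $\pi(G_{\mathrm{red}})$ of $\Gm$ is not finite, and so it is all of $\Gm$. A surjection of connected linear algebraic groups carries a maximal torus onto a maximal torus \cite[Proposition 11.14]{Bo}. Thus $\pi$ is a nontrivial character on a maximal torus of $G_{\mathrm{red}}^{\,0}$, and a suitable cocharacter of this torus is the required $\gamma$.

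\medskip
\noindent(3rd step): Let $X^{(j)}$ be the subspace on which $\gamma(t)$ acts as $t^j$. Then $X=\bigoplus_jX^{(j)}$, each $X^{(j)}$ is a subcomplex, and $H_i\cdot X^{(j)}\subseteq X^{(j+Ni)}$. Hence $X(w)=\bigoplus_{Nw\le j<N(w+1)}X^{(j)}$ defines a weight grading.
\end{proof}

\vspace{6pt}
\section{Formality of semidualizing DG modules}

Let $X$ be a finite dimensional DG $H$-module with a weight grading. For $s\in\Z$ put
$$
X^\natural_s=\bigoplus_wX(w)_{w+s}.
$$
This is a graded $H$-module, the grading being the weight. The map which equals $(-1)^w\partial$ in weight $w$ is $H$-linear, and it makes $X^\natural$ a bounded complex of graded $H$-modules.

Conversely, a complex $P$ of graded $H$-modules has a totalization $\Tot P$. In it, the part of $P_s$ of weight $w$ is placed in degree $w+s$, and the differential is multiplied there by $(-1)^w$. We have $\Tot X^\natural=X$.

For bounded complexes $U,U'$ of finite dimensional graded $H$-modules, we write $\Ext^j_H(U,U')_w$ for the part of the ordinary graded Ext module that raises weights by $w$.

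\begin{lemma}\label{bigrading}
For finite dimensional DG modules $X$ and $X'$ with weight gradings, there are isomorphisms
$$
H_n(\RHom_H(X,X'))\cong\bigoplus_{w-j=n}\Ext^j_H(X^\natural,X'^\natural)_w .
$$
If $X=X'$, the homotheties lie in the summands with $j=0$.
\end{lemma}

\begin{proof}
Let $P\to X^\natural$ be a minimal graded free resolution. There is a constant $a$ such that $P_s$ is generated in weights at least $s+a$ for every $s$. Hence $\Tot P$ is a semifree resolution of $X$ that is finite dimensional in each degree. Since $X'$ is bounded, every element of $\Hom_H(\Tot P,X')_n$ is a finite sum of maps $f$ which raise the weight by some $w$ and lower the index $s$ by $j=w-n$.

Define $\tilde f(x)=(-1)^{nv}f(x)$ for $x$ of weight $v$. Then $\tilde f$ is $H$-linear with no sign rule. The correspondence $f\mapsto\tilde f$ carries the differential of $\Hom_H(\Tot P,X')$ to $(-1)^w$ times that of $\Hom_H(P,X'^\natural)$. This gives the isomorphism. The last assertion holds because multiplication by $H$ preserves $s$.
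\end{proof}

\begin{theorem}\label{formal module}
Every semidualizing DG $H$-module $X$ is quasi-isomorphic to the graded $H$-module $Y=H_*(X)$ with zero differential. Moreover $\Ext^j_H(Y,Y)=0$ for $j>0$, and $\Hom_H(Y,Y)\cong H$ as graded vector spaces.
\end{theorem}

\begin{proof}
We have $H_{-1}(\RHom_H(X,X))\cong H_{-1}=0$. By Proposition \ref{weights} we may therefore assume that $X$ has a weight grading. Every class in $H_*(\RHom_H(X,X))$ is a homothety, so Lemma \ref{bigrading} gives $\Ext^j_H(X^\natural,X^\natural)=0$ for $j\neq0$.

Let $a\le b$ be the smallest and the largest index $s$ with $H_s(X^\natural)\neq0$. Then
$$
\Ext^{a-b}_H(X^\natural,X^\natural)\cong\Hom_H\bigl(H_a(X^\natural),H_b(X^\natural)\bigr).
$$
The right hand side is nonzero, because a shift of $k$ is a quotient of the first module and a shift of $k$ is a submodule of the second. Hence $a=b$.

Thus the canonical truncations connect $X^\natural$ with its homology by quasi-isomorphisms. Totalizing them, we see that $X$ is quasi-isomorphic to a DG module with zero differential, which must be $Y$. The remaining assertions follow from Lemma \ref{bigrading}, applied to $Y$ with the weight equal to the degree.
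\end{proof}

\vspace{6pt}
\section{Euler series}

Let $Y$ and $Y'$ be finite dimensional graded $H$-modules concentrated in degrees $0,\ldots,c$, with Hilbert series $b(t)$ and $b'(t)$. We also regard them as DG modules with zero differential and with weight equal to degree. Put
$$
\varepsilon_m=\sum_{j\geq0}(-1)^j\dim_k\Ext^j_H(Y,Y')_{-m},\qquad
\varepsilon(t)=\sum_m\varepsilon_mt^m .
$$
We call $\varepsilon(t)$ the {\bf Euler series} of the pair $(Y,Y')$. The following lemma shows that it is a well-defined element of $\Z((t))$.

\begin{lemma}\label{euler}
\hfil
\begin{enumerate}
\item $\Ext^j_H(Y,Y')_{-m}=0$ unless $0\le j\le m+c$.
\item $h(t)\,\varepsilon(t)=b(t)\,b'(t^{-1})$.
\item $\displaystyle|\varepsilon_m|\le\sum_{n=m}^{2m+c}\dim_kH_{-n}(\RHom_H(Y,Y'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\otimes_kV_j$ be the $j$th term of the minimal graded free resolution of $Y$, and let $v_j(t)$ be the Hilbert series of $V_j$. The space $V_j$ lies in degrees at least $j$, and $h(t)\sum_j(-1)^jv_j(t)=b(t)$ in $\Z[[t]]$. We have
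$$
\Hom_H(H\otimes_kV_j,Y')_{-m}=\bigoplus_i\Hom_k\bigl((V_j)_i,\,Y'_{i-m}\bigr).
$$
This vanishes for $j>m+c$, which gives (1). Its dimension is the coefficient of $t^m$ in $v_j(t)b'(t^{-1})$, and the alternating sum over $j$ gives (2). By Lemma \ref{bigrading}, the space $\Ext^j_H(Y,Y')_{-m}$ is a direct summand of $H_{-m-j}(\RHom_H(Y,Y'))$. Thus (3) follows from (1).
\end{proof}

\begin{proposition}\label{polynomial}
Suppose that there is an integer $p\geq1$ such that
$$
H_{-n}(\RHom_H(Y,Y'))=0\quad\text{for}\quad p\le n\le 2p+3c-2 .
$$
Then $\varepsilon(t)$ is a Laurent polynomial.
\end{proposition}

\begin{proof}
Lemma \ref{euler}(3) gives $\varepsilon_m=0$ for $p\le m\le p+c-1$. The Laurent polynomial $b(t)b'(t^{-1})$ has degree at most $c$, and $h(0)=1$. Hence Lemma \ref{euler}(2) gives
$$
\varepsilon_m=-\sum_{i=1}^c(\dim_kH_i)\,\varepsilon_{m-i}\qquad\text{for } m>c .
$$
Since $p+c>c$, induction on $m$ shows that $\varepsilon_m=0$ for all $m\geq p$.
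\end{proof}

\vspace{6pt}
\section{The main theorem and its proof}

We return to the notation of \S2. For a polynomial $f$ of degree $n$ with $f(0)\neq0$, we write $f^{\rev}(t)=t^nf(t^{-1})$.

\begin{theorem}\label{main}
Let $R$ be a Cohen--Macaulay local ring of embedding dimension $e$ whose Koszul complex is formal, and let $C$ and $C'$ be semidualizing $R$-modules.
\begin{enumerate}
\item We have $b_C\,b_C^{\rev}=h\,h^{\rev}$.
\item Suppose that $\Ext^i_R(C,C')=0$ for $p\le i\le2p+4e$, for some integer $p\geq1$. Then $h$ divides $b_C\,b_{C'}^{\rev}$ in $\Z[t]$, and $\mu(C)$ divides $\mu(C')$.
\item If the hypothesis of {\rm(2)} holds with $C'=R$, then $C\cong R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X_C$ and $X_{C'}$ be as in Proposition \ref{transfer}. By Theorem \ref{formal module} we may replace them by graded $H$-modules $Y$ and $Y'$ with zero differential. Their Hilbert series are $b_C$ and $b_{C'}$, so by (\ref{ends}) they are concentrated in degrees $0,\ldots,c$.

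\medskip
(1) By the last assertion of Theorem \ref{formal module}, the Euler series of $(Y,Y)$ is $h(t^{-1})$. Lemma \ref{euler}(2) then reads $h(t)h(t^{-1})=b_C(t)b_C(t^{-1})$. Multiplying by $t^c$ gives (1).

\medskip
(2) Lemma \ref{window} and Proposition \ref{transfer}(2) give
$$
H_{-n}(\RHom_H(Y,Y'))=0\quad\text{for}\quad p\le n\le2p+3e .
$$
As $c\le e$, Proposition \ref{polynomial} applies. Hence the Euler series $\varepsilon(t)$ of $(Y,Y')$ is a Laurent polynomial with integer coefficients. By Lemma \ref{euler}(2),
$$
h(t)\cdot t^c\varepsilon(t)=b_C(t)\,b_{C'}^{\rev}(t).
$$
Since $h(0)=1$, the factor $t^c\varepsilon(t)$ belongs to $\Z[t]$. This is the first assertion.

Let $a\in\Z$ be the leading coefficient of $t^c\varepsilon(t)$. By (\ref{ends}), the leading coefficients of $h$, $b_C$ and $b_{C'}^{\rev}$ are $r(R)$, $r(C)$ and $\mu(C')$ respectively. Therefore $r(R)\,a=r(C)\,\mu(C')$. Substituting (\ref{type}) and cancelling $r(C)$, we obtain $\mu(C)\,a=\mu(C')$.

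\medskip
(3) By (2) the module $C$ is cyclic. Since it is also faithful, $C\cong R$.
\end{proof}

\begin{remark}\label{limits}
Formality is what provides the automorphisms $\sigma_\lambda$ of \S3, and with them the weights. For a general Koszul complex the higher Massey products do not respect these automorphisms, and we have no substitute for the Euler series.

The Cohen--Macaulay hypothesis is what allows us to draw a conclusion from a leading coefficient. For example, the ring $k[[x,y]]/(x^2,xy)$ is not Gorenstein, yet its Koszul homology has the monic Hilbert series $1+2t+t^2$.
\end{remark}

\vspace{6pt}
\section{Applications}

\begin{proof}[Proof of Corollary \ref{c1}]
If $R$ is Gorenstein then $\omega\cong R$, so (2) and (3) hold. Condition (2) is the hypothesis of Theorem \ref{main}(3) for $C=\omega$ and $p=1$. Condition (3) implies that hypothesis for any large $p$. In either case $\omega\cong R$.
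\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Let $C$ be semidualizing. If $C\cong R$, both sides of (\ref{formula}) are zero. Otherwise the right hand side is infinite by Theorem \ref{main}(3). So is the left hand side, since $\Ext^i_R(C,R)=0$ for $i>\mathrm{G\text{-}dim}_RC$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
Here $c=e$ and $\mu(C)\geq2$. Let $\varepsilon(t)$ be the Euler series attached to $C$ and $C'=R$ in the proof of Theorem \ref{main}. Then
$$
t^c\varepsilon(t)=b_C(t)\,h^{\rev}(t)/h(t).
$$
Let $f$ be a primitive greatest common divisor of the numerator and the denominator, and put $g=h/f$. By Gauss's lemma $f$ divides both in $\Z[t]$. In particular $g\in\Z[t]$ and $g(0)=\pm1$.

The leading coefficient of the numerator is $r(C)$, so that of $f$ divides $r(C)$. By (\ref{type}), the leading coefficient of $g$ has absolute value at least $\mu(C)$. Since $\deg g\le e$, the polynomial $g$ has a complex root of absolute value at most $\mu(C)^{-1/e}$. This root is a pole of $\varepsilon$, and hence
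$$
\limsup_{m\to\infty}|\varepsilon_m|^{1/m}\geq\mu(C)^{1/e}.
$$
On the other hand, Lemma \ref{euler}(3), Proposition \ref{transfer}(2) and Lemma \ref{window} give
$$
|\varepsilon_m|\le2^e\sum_{i=m}^{2m+2e}\mathrm{length}\,\Ext^i_R(C,R).
$$
If the lengths were $O(\theta^i)$ for some $\theta$ with $1<\theta<\mu(C)^{1/(2e)}$, we would get $\varepsilon_m=O(\theta^{2m})$. This contradicts the previous inequality.
\end{proof}

In Corollary \ref{c4}, a polynomial $f$ is called self-reciprocal if $f^{\rev}=\pm f$.

\begin{proof}[Proof of Corollary \ref{c4}]
(1) Evaluate the identity of Theorem \ref{main}(1) at $t=1$.

(2) Write $h=sf$, where $s$ is a product of self-reciprocal irreducible polynomials, and $f$ is either $1$ or an irreducible polynomial that is not self-reciprocal. Theorem \ref{main}(1) gives $b_C\,b_C^{\rev}=\pm s^2ff^{\rev}$.

A self-reciprocal irreducible polynomial has the same multiplicity in $b_C$ and in $b_C^{\rev}$. Also the multiplicity of $f$ in $b_C^{\rev}$ is that of $f^{\rev}$ in $b_C$. Unique factorization in $\Z[t]$ therefore gives $b_C=\pm sf$ or $b_C=\pm sf^{\rev}$. Since the coefficients are nonnegative, $b_C=h$ or $b_C=h^{\rev}$.

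In the first case $\mu(C)=1$, so $C\cong R$. In the second case $r(C)=1$. A faithful maximal Cohen--Macaulay module of type one is a canonical module by \cite[Proposition 3.3.13]{BH}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c5}]
The vanishing hypothesis localizes, so Corollary \ref{c1} shows that $R_\p$ is Gorenstein for every minimal prime $\p$. We are thus in the generically Gorenstein case settled in \cite{ABS}. For completeness we give a short argument for it.

Put $\omega^*=\Hom_R(\omega,R)$. The hypothesis gives
$$
\RHom_R(\omega\Lotimes_R\omega,\ \omega)\cong\RHom_R(\omega,R)\cong\omega^* .
$$
Biduality with respect to $\omega$ holds for all complexes with finitely generated homology modules. Hence $\omega\Lotimes_R\omega\cong\RHom_R(\omega^*,\omega)$, and in degree zero we get $\omega\otimes_R\omega\cong\Hom_R(\omega^*,\omega)$. It follows that every associated prime of $\omega\otimes_R\omega$ is a minimal prime of $R$.

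At each minimal prime $\omega$ is free of rank one, so $x\otimes y-y\otimes x$ vanishes there for all $x,y\in\omega$. Consequently $x\otimes y=y\otimes x$ in $\omega\otimes_R\omega$. Reducing modulo $\m$, we find that $\omega/\m\omega$ is one dimensional. Thus $\omega\cong R$ and $R$ is Gorenstein.
\end{proof}

\vspace{12pt}
\end{document}
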